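\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theo}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\newcounter{theremark}
\newcommand{\rem}{\par\refstepcounter{theremark}\textbf{Remark \arabic{theremark}.} }
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\arsinh}{arsinh}

\title{A short proof of the Karp--Sitnik expansions for the first incomplete elliptic integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{center}
\parbox{12cm}{
\small\textbf{Abstract.} Karp and Sitnik obtained two expansions of
Legendre's integral $F(\lambda,k)$ which converge throughout the
open unit square and carry two-sided error bounds at every order.
We give short proofs of both, with the same coefficients and the
same bounds. Each expansion is shown to be an averaged geometric
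series. For the first one, the upper and the lower error bounds
follow from Jensen's inequality. No rearrangement of double series,
computer summation or hypergeometric inequality is needed.}
\end{center}

\bigskip

Keywords: \emph{Incomplete elliptic integral, asymptotic expansion,
error bound, Jensen's inequality}

\bigskip

MSC2020: 33E05, 33C75, 26D15.

\bigskip

\paragraph{1. Introduction.}
The subject of this note is the elliptic integral
\begin{equation}\label{eq:F}
F(\lambda,k)=\int\limits_0^\lambda\frac{dt}{\sqrt{(1-t^2)(1-k^2t^2)}},
\qquad 0\le\lambda,k\le1,
\end{equation}
which has a logarithmic singularity at $\lambda=k=1$. We write
$K(k)=F(1,k)$.

Series for $F$ were given by Kaplan \cite{Kaplan}, Radon
\cite{Radon} and Kelisky \cite{Kelisky}, among others. Carlson and
Gustafson \cite{CG} found a complete expansion at the singular
point, with error bounds, and L\'opez \cite{Lopez} treated the other
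symmetric elliptic integrals. Karp and Sitnik
\cite[Theorems~3 and~4]{KS} then constructed two expansions for
which it suffices that one of the variables tend to $1$. These are
Theorems~\ref{th:1} and~\ref{th:2} below.

The first theorem is the harder one. Its proof in \cite{KS} starts
from a form of Radon's double series, valid for
$(1-k^2)\lambda^2<1-\lambda^2$. The order of summation is changed
twice, an inner sum is evaluated by computer algebra, and the
remainder is resummed into an integral of a ${}_3F_2$ function. The
error bounds then rest on a two-sided inequality for this function.
That inequality was proved later, in \cite[Theorem~2]{KS2}, from a
Stieltjes representation, a monotonicity theorem for hypergeometric
ratios and the asymptotics at infinity. Karp and Zhang \cite{KZ}
followed the same route for the integral of the second kind, and
spelled out the analytic continuation needed to reach the whole
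square. We know of no other proof of the first theorem.

Here we begin with an integral formula for $F$ that holds on the
whole open square (Lemma~\ref{lm:mean}). It takes one substitution
to prove. A finite geometric sum turns it into the first expansion
with an exact remainder, and Jensen's inequality gives both bounds.
The recurrence for the coefficients is checked by hand from one
quadratic identity. The second expansion comes from another
geometric sum. All statements of the two theorems are proved below,
and no result of \cite{KS} or \cite{KS2} is assumed.

Several ingredients have precedents. Writing $F$ as an angular mean
of elementary functions is part of Carlson's theory
\cite{Carlson}, \cite[\S19.23]{DLMF}. Our exact remainder
(\ref{eq:exact}) is equivalent to the ${}_3F_2$ integral in
\cite{KS}, and Lemma~\ref{lm:mean} amounts to its case $N=0$. The
gain comes from proving that case first and directly. Jensen's
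inequality was applied to hypergeometric functions in
\cite{KS2,Karp}, and related moment bounds for Stieltjes transforms
appear in \cite{Derbazi}. Section~4 is closer to the original than
section~3: it combines the Laplace integral used in \cite{KS} with
the suggestion made there to start from the integral for $K-F$.

\paragraph{2. The integral as an angular mean.}
Unless stated otherwise, $0<\lambda<1$ and $0\le k<1$. The remaining
sides of the square are discussed in Remarks~\ref{rm:sides1}
and~\ref{rm:sides2}. With $(a)_j=a(a+1)\cdots(a+j-1)$, put
\[
m=1-k^2,\qquad \gamma_j=\frac{(1/2)_j}{j!},\qquad
L=\int\limits_0^\lambda\frac{dt}{1-t^2}=\frac12\ln\frac{1+\lambda}{1-\lambda}.
\]
Angle brackets denote the mean value over
$(\theta,\varphi)\in[0,\pi/2]^2$. We need two textbook integrals:
\begin{equation}\label{eq:basic}
\av{\sin^{2j}\theta}=\gamma_j,\qquad
\av{\frac1{p+q\sin^2\theta}}=\frac1{\sqrt{p(p+q)}}\quad(p>0,\ p+q>0).
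\end{equation}
Set $W=\sin^2\theta\sin^2\varphi$ and $Z=mW$. Then $0\le Z\le1$ and
\begin{equation}\label{eq:moments}
\av{W^j}=\gamma_j^2,\qquad\av{Z^j}=\gamma_j^2m^j.
\end{equation}

\begin{lemma}\label{lm:mean}
Let $u=u(t)=(\lambda^2-t^2)/(1-\lambda^2)$. Then
\begin{equation}\label{eq:mean}
F(\lambda,k)=\av{\int\limits_0^\lambda\frac{dt}{(1-t^2)(1+Zu)}}.
\end{equation}
\end{lemma}

\textbf{Proof.} Fix $\theta$ and put $a=m\sin^2\theta$. By
(\ref{eq:basic}), the mean of $(1+Zu)^{-1}$ over $\varphi$ is
$(1+au)^{-1/2}$. The substitution $\tau=t/\sqrt{1+au}$ fixes $0$ and
$\lambda$, and with $C=1+a\lambda^2/(1-\lambda^2)$ it satisfies
\[
\frac{d\tau}{dt}=\frac{C}{(1+au)^{3/2}},\qquad
1-\tau^2+a\tau^2=\frac{C(1-t^2)}{1+au}.
\]
Therefore
\[
\int\limits_0^\lambda\frac{dt}{(1-t^2)\sqrt{1+au}}
=\int\limits_0^\lambda\frac{d\tau}{1-\tau^2+m\tau^2\sin^2\theta}.
\]
By (\ref{eq:basic}) again, the mean of the last integrand over
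$\theta$ is $[(1-\tau^2)(1-k^2\tau^2)]^{-1/2}$.~~$\square$

\paragraph{3. The first expansion.}
For integers $n\ge-1$ and $x>-1$ define the real analytic functions
\begin{equation}\label{eq:sn}
s_n(x)=2\av{(-xW)^{n+1}\int\limits_0^1\frac{dv}{1+xW(1-v^2)}}.
\end{equation}
The next lemma identifies them with the elementary coefficients of
\cite{KS}. It plays no part in the derivation of the expansion or
of its error bounds.

\begin{lemma}\label{lm:sn}
For $n\ge0$ and $|x|<1$,
\begin{equation}\label{eq:sn-series}
s_n(x)=\sum_{j=n+1}^\infty\frac{(1/2)_j(1/2-j)_n}{j!\,j\,(1-j)_n}(-x)^j.
\end{equation}
For $n\ge-1$ and all $x>-1$,
\begin{equation}\label{eq:rec}
4(n+3)^2s_{n+3}=a_ns_{n+2}+b_ns_{n+1}+c_ns_n+h_n,
\end{equation}
where
\begin{align*}
a_n&=8n^2+36n+42-(2n+5)^2x,\\
b_n&=2(4n^2+14n+13)x-(2n+3)^2,\qquad c_n=-4(n+1)^2x,\\
h_n&=2\gamma_{n+2}^2(-x)^{n+2}\left[\frac{8n^2+24n+17}{(2n+3)^2}+\frac{2n+5}{n+3}\,x\right].
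\end{align*}
With $\ell=\ln\bigl((1+\sqrt{1+x})/2\bigr)$, the first three
functions are
\begin{align*}
s_0&=-2\ell,\qquad s_1=\Bigl(\frac x2-1\Bigr)\ell+\frac{1+x-\sqrt{1+x}}2,\\
s_2&=\Bigl(-\frac{9x^2}{32}+\frac x4-\frac34\Bigr)\ell
+\Bigl(\frac{9x}{32}-\frac7{16}\Bigr)\sqrt{1+x}+\frac7{16}+\frac x8-\frac{21x^2}{64}.
\end{align*}
\end{lemma}
The term $h_n$ takes the form printed in \cite{KS} on substituting
$\gamma_{n+2}=(2n+3)(3/2)_n/[4(n+2)!]$.

\textbf{Proof.} By analyticity we may assume $|x|<1$. Put
\[
\beta_r=2\int\limits_0^1(1-v^2)^{r-1}dv=\frac{(r-1)!}{(1/2)_r}\quad(r\ge1),
\qquad\beta_r=0\quad(r\le0).
\]
Expanding the integrand of (\ref{eq:sn}) and using
(\ref{eq:moments}), we get
$s_n=\sum_{j\ge0}\gamma_j^2\beta_{j-n}(-x)^j$. This is
(\ref{eq:sn-series}), because
$(1/2-j)_n/(1-j)_n=j\gamma_j\beta_{j-n}$ for $j>n\ge0$.

To prove (\ref{eq:rec}), let
\[
D_r(p)=p^2\beta_r-\bigl(2p^2-3p+\tfrac32\bigr)\beta_{r+1}+\bigl(p-\tfrac32\bigr)^2\beta_{r+2}.
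\]
The coefficient of $(-x)^j$ in
$4(n+3)^2s_{n+3}-a_ns_{n+2}-b_ns_{n+1}-c_ns_n$ is
\[
e_j=4\gamma_j^2D_r(n+3)-4\gamma_{j-1}^2D_r\bigl(n+\tfrac52\bigr),
\qquad r=j-n-3,\quad\gamma_{-1}=0.
\]
For $r\ge1$ we have $\beta_{r+1}=2r\beta_r/(2r+1)$, whence
\[
D_r(p)=\frac{3\beta_r}{(2r+1)(2r+3)}\,(r+p)^2.
\]
Here $r+p$ equals $j$ or $j-\frac12$, and
$j\gamma_j=(j-\frac12)\gamma_{j-1}$, so $e_j=0$. Also $D_r=0$ for
$r\le-2$. There remain $D_{-1}(p)=2(p-\frac32)^2$ and
$D_0(p)=2p-\frac83p^2$, which give
\[
e_{n+2}=2\gamma_{n+2}^2\frac{8n^2+24n+17}{(2n+3)^2},\qquad
e_{n+3}=-2\gamma_{n+2}^2\frac{2n+5}{n+3}.
\]
These are the two coefficients of $h_n$.

Since $\gamma_j^2\beta_j=\gamma_j/j$, we have $s_0(0)=0$ and
$xs_0'=(1+x)^{-1/2}-1$, so $s_0=-2\ell$. For $j\ge2$,
\[
4\gamma_j^2\beta_{j-1}=\frac{2\gamma_j}j+\frac{\gamma_{j-1}}{j-1}+\frac{\gamma_{j-1}}j.
\]
Multiplying by $(-x)^j$ and summing gives
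$4s_1=(2s_0+x)-xs_0+(2+x-2\sqrt{1+x})$, as claimed. Finally,
(\ref{eq:rec}) with $n=-1$ reads
$16s_2=(14-9x)s_1+(6x-1)s_0-x(2+3x)/4$, which is the stated formula
for $s_2$.~~$\square$

\begin{theo}[Karp and Sitnik]\label{th:1}
For every integer $N\ge1$,
\begin{equation}\label{eq:exp1}
F(\lambda,k)=L\sum_{j=0}^N\gamma_j^2m^j
+\frac1{2\lambda}\sum_{n=0}^{N-1}\left(\frac{1-\lambda^2}{-\lambda^2}\right)^{n}
s_n\!\left(\frac{m\lambda^2}{1-\lambda^2}\right)+R_N,
\end{equation}
where
\begin{equation}\label{eq:err1}
0<\tfrac12\gamma_{N+1}^2m^Nf_{N+1}\le-R_N\le\tfrac12\gamma_{N+1}^2m^Nf_N,
\end{equation}
\begin{equation}\label{eq:fN}
f_N=\frac1{1-\alpha_Nm}\left\{\frac1{\alpha_N\lambda\sigma_N}\ln\frac{\sigma_N+1}{\sigma_N-1}
-m\ln\frac{1+\lambda}{1-\lambda}\right\},
\end{equation}
\[
\alpha_N=\left(\frac{N+1/2}{N+1}\right)^2,\qquad
\sigma_N=\sqrt{1+\frac{1-\lambda^2}{\alpha_Nm\lambda^2}}.
\]
The function $f_N$ is positive and decreases with $N$. Moreover,
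\begin{equation}\label{eq:fbound}
f_N\le\frac{2\lambda^3m}{1-\lambda^2}\le2\,\frac{1-k}{1-\lambda},
\end{equation}
so $f_N$ is bounded on every set on which $(1-k)/(1-\lambda)$ is
bounded.
\end{theo}

\rem\label{rm:sides1} By (\ref{eq:err1}) and (\ref{eq:fbound}), the
expansion converges at each point. It is asymptotic as $k\to1$ with
$(1-k)/(1-\lambda)$ bounded. The same inequalities show that $f_N$
and $R_N$ extend continuously by zero to $\lambda=0$ and to $k=1$,
$\lambda<1$. At $\lambda=1$ the terms of (\ref{eq:exp1}) are
undefined.

\textbf{Proof.} With $u$ as in Lemma~\ref{lm:mean} and $0\le z\le1$,
put
\[
G(z)=\int\limits_0^\lambda\frac{u}{1+zu}\,\frac{dt}{1-t^2},\qquad
H(z)=\int\limits_0^\lambda\frac{1+u}{1+zu}\,\frac{dt}{1-t^2}
=\int\limits_0^\lambda\frac{dt}{1-\lambda^2+z(\lambda^2-t^2)}.
\]
Then $(1-z)G(z)=H(z)-L$, and Lemma~\ref{lm:mean} says that
$F=L-\av{ZG(Z)}$. Insert $1=(1-Z)\sum_{n=0}^{N-1}Z^n+Z^N$ under the
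mean:
\[
F=L\sum_{j=0}^N\av{Z^j}-\sum_{n=0}^{N-1}\av{Z^{n+1}H(Z)}-\av{Z^{N+1}G(Z)}.
\]
Let $U=\lambda^2/(1-\lambda^2)$. The substitution $t=\lambda v$ gives
$H(z)=(U/\lambda)\int_0^1[1+zU(1-v^2)]^{-1}dv$. By (\ref{eq:sn}),
therefore, $-\av{Z^{n+1}H(Z)}=(-U)^{-n}s_n(mU)/(2\lambda)$. In view
of (\ref{eq:moments}), this proves (\ref{eq:exp1}) with
\begin{equation}\label{eq:exact}
R_N=-\av{Z^{N+1}G(Z)}.
\end{equation}

The integrand of $G$ shows that $G$ is positive, decreasing and
convex, and that $zG(z)$ is concave. By (\ref{eq:moments}), the mean
of $Z$ with respect to the weight $Z^n$ is
$\av{Z^{n+1}}/\av{Z^n}=\alpha_nm$. Apply Jensen's inequality to $G$
with the weight $Z^{N+1}$, and to $zG(z)$ with the weight $Z^N$:
\[
\av{Z^{N+1}}G(\alpha_{N+1}m)\le\av{Z^{N+1}G(Z)}
\le\av{Z^N}\alpha_Nm\,G(\alpha_Nm)=\av{Z^{N+1}}G(\alpha_Nm).
\]
This is (\ref{eq:err1}) with $f_N=2mG(\alpha_Nm)$.

At $z=\alpha_Nm$ we have
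\[
H(z)=\frac1z\int\limits_0^\lambda\frac{dt}{\sigma_N^2\lambda^2-t^2}
=\frac1{2z\lambda\sigma_N}\ln\frac{\sigma_N+1}{\sigma_N-1},
\]
so $G=(H-L)/(1-z)$ yields (\ref{eq:fN}). Since $\alpha_N$ increases
with $N$, the function $f_N$ decreases. Finally, $u/(1-t^2)\le U$
gives $G\le\lambda U$, and (\ref{eq:fbound}) follows.~~$\square$

\paragraph{4. The second expansion.}
For $y>0$ and $0\le v\le1$ write
\[
w=yv^2,\qquad Y=1-\frac{w}{1+w}\sin^2\theta,
\]
and define
\begin{equation}\label{eq:An}
A_n(y)=\int\limits_0^1\frac{v^{2n}\av{Y^n}}{\sqrt{1+w}}\,dv.
\end{equation}
Again we first record that these are the coefficients of \cite{KS},
in each of the three forms given there.

\begin{lemma}\label{lm:An}
For $n\ge0$,
\begin{align*}
A_n(y)&=\frac1{2y^{n+1/2}}\int\limits_0^y\frac{w^{n-1/2}}{\sqrt{1+w}}\,
{}_2F_1\Bigl(-n,\frac12;1;\frac w{1+w}\Bigr)dw\\
&=\frac1{2y^{n+1/2}}\int\limits_0^y\frac{w^{n-1/2}}{(1+w)^{(n+1)/2}}\,
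P_n\Bigl(\frac{2+w}{2\sqrt{1+w}}\Bigr)dw=\frac1{n!}J_n^{(n)}(y),
\end{align*}
where $P_n$ is the Legendre polynomial and
\begin{equation}\label{eq:Jn}
J_n(y)=(-1)^n\gamma_n\frac{\arsinh\sqrt y}{\sqrt y}
+\frac{\sqrt{1+y}}{2n}\sum_{j=0}^{n-1}(-1)^j\frac{(1/2-n)_j}{(1-n)_j}\,y^{n-1-j}.
\end{equation}
The last term is omitted when $n=0$.
\end{lemma}

\textbf{Proof.} The binomial theorem and (\ref{eq:basic}) give
\[
\av{Y^n}=\sum_{i=0}^n\binom ni\gamma_i\Bigl(\frac{-w}{1+w}\Bigr)^i
={}_2F_1\Bigl(-n,\frac12;1;\frac w{1+w}\Bigr).
\]
With $\xi=(2+w)/(2\sqrt{1+w})$ we have
$\sqrt{1+w}\,Y=\xi+\sqrt{\xi^2-1}\cos2\theta$. By Laplace's integral
\cite[(4.8.10)]{Szego}, the $n$-th power of this expression has mean
$P_n(\xi)$. Taking $w$ as the integration variable in (\ref{eq:An})
gives the first two forms.

By Leibniz's rule and the binomial sum above,
\[
\frac1{n!}\frac{\partial^n}{\partial y^n}\frac{y^n}{\sqrt{1+yv^2}}=\frac{\av{Y^n}}{\sqrt{1+w}}.
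\]
Hence $A_n=J_n^{(n)}/n!$ with
$J_n=y^n\int_0^1v^{2n}(1+yv^2)^{-1/2}dv$. Clearly
$J_0=y^{-1/2}\arsinh\sqrt y$. Integrating the $v$-derivative of
$v^{2n-1}\sqrt{1+yv^2}$ gives
$2nJ_n+(2n-1)J_{n-1}=y^{n-1}\sqrt{1+y}$ for $n\ge1$, and iteration
yields (\ref{eq:Jn}).~~$\square$

\begin{theo}[Karp and Sitnik]\label{th:2}
Let $\delta=1-\lambda^2$ and $y=\delta/m$. For every integer
$N\ge1$,
\begin{equation}\label{eq:exp2}
F(\lambda,k)=K(k)-\sqrt y\sum_{n=0}^{N-1}\delta^nA_n(y)+\tilde R_N,
\end{equation}
where
\begin{equation}\label{eq:err2}
0<\frac{\gamma_N\delta^{N-1/2}}{2N}\left(\sqrt{m+\delta}
-\frac{m}{2\sqrt\delta}\ln\Bigl(1+2y+2\sqrt{y(1+y)}\Bigr)\right)
\le-\tilde R_N\le\frac{\delta^{N+1/2}}{2N\lambda^2\sqrt{m+\delta}}.
\end{equation}
\end{theo}

\rem\label{rm:sides2} The upper bound is at most
$\delta^N/(2N\lambda^2)$. So the expansion converges at each point,
and it is asymptotic as $\lambda\to1$ uniformly in $k$. At
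$\lambda=1$, $k<1$, it reduces to $F=K$. At $\lambda=0$ the proof
is unchanged and the upper bound is $+\infty$. At $k=1$,
$0<\lambda<1$, the approximation must be read as a limit. This limit
exists by bounded convergence in (\ref{eq:exact2}) below, and
(\ref{eq:err2}) passes to the limit.

\textbf{Proof.} The difference $K-F$ is the integral of the
integrand in (\ref{eq:F}) over $(\lambda,1)$. Substitute
$t^2=1-\delta v^2$, so that $1-k^2t^2=m(1+w-\delta v^2)$, and use
(\ref{eq:basic}):
\[
K-F=\sqrt y\int\limits_0^1\frac{dv}{\sqrt{(1-\delta v^2)(1+w-\delta v^2)}}
=\sqrt y\int\limits_0^1\av{\frac1{1-\delta v^2Y}}\frac{dv}{\sqrt{1+w}}.
\]
Splitting off $N$ terms of the geometric series in $\delta v^2Y$
gives (\ref{eq:exp2}) with
\begin{equation}\label{eq:exact2}
-\tilde R_N=\delta^N\int\limits_0^1\av{\frac{Y^N}{1-\delta v^2Y}}\psi(yv^2)\,v^{2N-1}dv,
\qquad\psi(w)=\sqrt{\frac w{1+w}}.
\end{equation}
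Since $\cos^2\theta\le Y\le1$, the mean in (\ref{eq:exact2}) lies
between $\gamma_N$ and $1/\lambda^2$. Since $\psi$ increases,
\[
\int\limits_0^1\psi(ys)\,ds\le\int\limits_0^1\psi(ys^{1/N})\,ds
=2N\int\limits_0^1\psi(yv^2)\,v^{2N-1}dv\le\psi(y).
\]
The right end equals $\sqrt{\delta/(m+\delta)}$. The left end is
positive and equals
\[
\frac{\sqrt{y(1+y)}-\arsinh\sqrt y}{y}
=\frac1{\sqrt\delta}\left(\sqrt{m+\delta}-\frac m{\sqrt\delta}\arsinh\sqrt y\right).
\]
As $2\arsinh\sqrt y=\ln\bigl(1+2y+2\sqrt{y(1+y)}\bigr)$, we obtain
(\ref{eq:err2}).~~$\square$

\paragraph{5. A numerical check.}
As a check on the normalizations, Table~1 evaluates our bounds at
$\lambda=k=0.8$ and compares them with the errors tabulated in
\cite{KS}. The widths of the four intervals agree with those
reported there.
\[
\begin{array}{|c|c|c|c|}
\hline
\text{Quantity}&\text{Lower bound}&\text{Value from \cite{KS}}&\text{Upper bound}\\
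\hline
-R_1&0.015436&0.01554&0.016178\\
-R_2&0.003766&0.00378&0.003859\\
-\tilde R_1&0.04796&0.09611&0.19887\\
-\tilde R_2&0.00647&0.01679&0.03580\\
\hline
\end{array}
\]
\textbf{Table 1.} \textsl{The bounds (\ref{eq:err1}) and
(\ref{eq:err2}) at $\lambda=k=0.8$.}

\end{document}
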